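\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\out}{\mathrm{outliers}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Weighted Flow Time on Unrelated Machines,\\ With and Without Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Weighted flow time has an approximation scheme on one machine, and unweighted flow time has a polylogarithmic approximation on unrelated machines. Can weights and unrelated machines be handled together? And what changes if some jobs may be discarded as \emph{outliers}, subject to a hard profit requirement?

\medskip\noindent We study these questions for preemptive schedules with migration. In this model, feasibility of a set of deadlines is a linear program, so the usual route to inapproximability is closed. We prove:
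\begin{itemize}
\item \emph{Weighted flow time} on unrelated machines is NP-hard to approximate within $n^c$, for an absolute constant $c>0$, even without outliers and with polynomially bounded data. Polynomial hardness also holds for the unweighted $\ell_q$ norm of the flow times, for each fixed $1<q<\infty$.
\item For \emph{weighted flow time with outliers}, the right exponent is $1/2$. We give an $\widetilde O(\sqrt n)$-approximation for arbitrary profits, and show that $n^{1/2-\e}$ is NP-hard for unit profits. For unit weights we obtain a polylogarithmic ratio.
\item The \emph{least profit that must be discarded to meet all deadlines} is NP-hard to approximate within $n^c$ on two unrelated machines, and within $(1-\e)\ln m$ on $m$ identical machines.
\end{itemize}
\end{abstract}

\section{Introduction}

The flow time of a job is the time from its release to its completion. Two lines of work have made its offline minimization tractable. One handles weights on a single machine, and has reached a PTAS~\cite{BGK,FKL,ARW23}. The other handles unrelated machines with unit weights, and has reached polylogarithmic ratios~\cite{BK,BRS}. \emph{Is there a polylogarithmic approximation for both at once?} We show that there is not, unless $\mathrm P=\mathrm{NP}$. The proof goes through scheduling with outliers, a model introduced by Charikar and Khuller~\cite{CK} and developed by Gupta, Krishnaswamy, Kumar and Segev~\cite{GKKS}.

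An instance has $m$ machines and $n$ jobs. Job $j$ has a release date $r_j$, a weight $w_j$, and a processing time $p_{ij}\in(0,\infty]$ on machine $i$. Running it there for time $\tau$ completes a fraction $\tau/p_{ij}$ of it. Jobs may be preempted and may migrate. At any moment a machine runs at most one job, and a job runs on at most one machine. If $j$ completes at $C_j$, its flow time is $F_j=C_j-r_j$. In the version with outliers, jobs also have profits $\pi_j$, and we choose which jobs to schedule. Their total profit must reach a given target $\Pi$.

Migration is what makes lower bounds difficult. Without it, deciding whether all jobs can meet a common deadline is NP-hard, even with a gap~\cite{LST}. Releasing a long stream of tiny jobs at that deadline, as in~\cite{KTW}, then gives polynomial hardness for weighted flow time; we claim no novelty for that observation. With migration, the same decision problem is a linear program~\cite{LL}. The hardness has to come from choosing \emph{which} jobs miss the deadline, that is, from choosing the outliers.

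\subsection{Our results}

Throughout, $c>0$ is a small absolute constant and $\e>0$ is any fixed constant.

\medskip\noindent\textbf{Deadlines.}
Suppose that every job has a deadline, and that we minimize the profit of the jobs discarded in order to meet the other deadlines. This is the objective $\sum\pi_jU_j$.

\begin{theorem}\label{thm:deadlines}
It is NP-hard to approximate
(a) $P|r_j,pmtn|\sum\pi_jU_j$ within $(1-\e)\ln m$, and
(b) $R2|r_j,pmtn|\sum\pi_jU_j$ within $n^c$.
\end{theorem}

Without release dates, identical machines admit a constant approximation for arbitrary nondecreasing completion costs~\cite{BB}. Part (a), our warm-up in Section~\ref{sec:identical}, shows that this does not extend to release dates. Part (b) is proved in Appendix~\ref{app:two}. Both parts use exponentially large processing times.

\medskip\noindent\textbf{Makespan.}
In Section~\ref{sec:makespan} we obtain a polynomial gap with small numbers, no release dates, and one common deadline.

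\begin{theorem}\label{thm:makespan}
On unrelated machines, it is NP-hard to approximate within $n^c$ the least number of outliers needed to achieve a given preemptive makespan.
\end{theorem}

The key gadget is a job that can leave its machine for a slightly slower one only if a third machine makes up the lost work. Since a job cannot run in two places at once, it behaves like an AND gate.

\medskip\noindent\textbf{Weighted flow time.}
Section~\ref{sec:flow} proves our main theorem, which involves no outliers.

\begin{theorem}\label{thm:main}
It is NP-hard to approximate $R|r_j,pmtn|\sum w_jF_j$ within $n^c$, even when there are two distinct weights and all finite data are polynomially bounded integers. For each fixed $1<q<\infty$ there is $c_q>0$ such that it is NP-hard to approximate $R|r_j,pmtn|(\sum F_j^q)^{1/q}$ within $n^{c_q}$.
\end{theorem}

The cases $q=1$ and $q=\infty$ have polylogarithmic approximations~\cite{BK}. With outliers, we determine the exponent. For integral release dates and processing times, put $T=\max_jr_j+np_{\max}$, where $p_{\max}$ is the largest finite processing time, and put $H=\lceil\log_2(2nmT)\rceil$.

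\begin{theorem}\label{thm:outliers}
For $R|r_j,pmtn,\out|\sum w_jF_j$:
\begin{enumerate}
\item[(a)] It is NP-hard to achieve the ratio $n^{1/2-\e}$, even with unit profits and $H=O(\log n)$.
\item[(b)] For arbitrary profits there is a randomized polynomial-time $O(\sqrt n\,H^2)$-approximation. For unit weights there is a deterministic $O(H^3)$-approximation. Both always meet the profit requirement, and neither migrates any job.
\end{enumerate}
\end{theorem}

Part (b) also applies without outliers. We do not determine the exponent in that case, and we have not optimized $c$. Our flow-time lower bounds say nothing about identical machines.

\subsection{Related work}

\noindent\textbf{Flow time and general costs.}
For a constant number of unrelated machines and quasi-polynomially bounded processing times, weighted flow time has a quasi-polynomial-time approximation scheme, with or without migration~\cite{ARW24}. With $(1+\e)$-speed machines, a constant ratio is possible for any $m$, even online~\cite{CGKM}. For the problem of Theorem~\ref{thm:main}, the strongest earlier lower bound that we know is the APX-hardness of Sitters~\cite{Sit17}. The almost logarithmic lower bound of Garg and Kumar~\cite{GK} concerns non-migratory schedules. Arbitrary completion costs were studied on one machine in~\cite{BP,ARW25}, and on identical machines without release dates in~\cite{Mos,BB}.

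\medskip\noindent\textbf{Outliers.}
Gupta et al.~\cite{GKKS} gave a logarithmic approximation for flow time with outliers on identical machines, with unit weights and unit profits. They also treated non-preemptive makespan with outliers, allowing a constant-factor violation of the makespan; see also~\cite{SS}. Minimizing the number of late jobs with preemption is polynomial on one machine~\cite{Law} and strongly NP-hard on unrelated machines~\cite{Sit05}.

\medskip\noindent\textbf{Techniques.}
We reduce from the problem of finding a path with few distinct labels, whose hardness was studied in~\cite{CDKM,HMS}. We need a polynomial gap for it. We include a proof to keep the paper self-contained, and make no claim of priority for that step. It uses polynomial fingerprints and the standard counting bound from list decoding; codes were used to create gaps without the PCP theorem in, for example,~\cite{KN}. Our streams of tiny jobs follow Kellerer, Tautenhahn and Woeginger~\cite{KTW}, who found the threshold $\sqrt n$ for non-preemptive flow time. The first stage of our algorithm adapts the iterated rounding of Bansal and Kulkarni~\cite{BK}.

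\section{Deadlines on Identical Machines}\label{sec:identical}

We begin with a short reduction from Set Cover. On $m$ elements, Set Cover is NP-hard to approximate within $(1-\e)\ln m$~\cite{DS}. The \emph{window} of a job is the interval from its release date to its deadline. A job is \emph{tight} if its processing time equals the length of its window.

\begin{proof}[Proof of Theorem~\ref{thm:deadlines}(a)]
Let $S_1,\dots,S_h$ be nonempty sets with union $\{1,\dots,m\}$, and put $D_b=(h+1)^b$. There are $m$ machines. The time horizon consists of consecutive intervals $I_1,\dots,I_h$. Interval $I_i$ has one \emph{slot of type $b$}, of length $D_b$, for each $b\in S_i$. There are three kinds of jobs.
\begin{itemize}
\item Each slot of type $b$ is the window of $m-b$ tight jobs.
\item Each $I_i$ is the window of one tight \emph{set job}.
\item Each element $b$ has an \emph{element job}, whose window is the whole horizon. Its processing time is $D_b$ plus the total length of the slots of type greater than $b$.
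\end{itemize}
Set jobs have profit $1$, and all others have profit $h+1$. We claim that discarding the set jobs indexed by $C$ leaves a feasible instance exactly when $C$ is a cover.

Suppose that $C$ is a cover. Run element job $b$ in all slots of type greater than $b$, and in one slot of type $b$ whose set job was discarded. A slot of type $a$ then runs its $m-a$ tight jobs, the element jobs $1,\dots,a-1$, and at most one more job.

Suppose instead that $b$ is uncovered. Let $A$ be the sum of $D_a\min\{b,a-1\}$ over all slots, where $a$ is the type of the slot. The element jobs $1,\dots,b$ need at least $A+D_b$ time in total. In a slot of type $a$, at most $\min\{b,a-1\}$ of them can run at once, or $\min\{b,a\}$ if the set job was discarded. These numbers differ only when $a\le b$, and no discarded set job has a slot of type $b$. So these jobs receive at most $A+h\sum_{a<b}D_a<A+D_b$ time. This proves the claim.

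A solution that discards a job of profit $h+1$ is worse than discarding all set jobs. Hence the reduction preserves approximation ratios.
\end{proof}

\section{Makespan on Unrelated Machines}\label{sec:makespan}

We prove a form of Theorem~\ref{thm:makespan} that tolerates a small increase in the makespan. Section~\ref{sec:flow} needs this tolerance. Recall that Exact Cover, which is NP-complete, asks whether a given family of sets has a subfamily that partitions the universe.

\begin{theorem}\label{thm:core}
From an instance of Exact Cover one can compute, in polynomial time, integers $N\ge2$ and $B\ge 1$ and an instance with $n_0$ jobs, all released at time $0$, and at most $n_0$ machines. Here $NB\le n_0\le N^{O(1)}$, and the following hold with $\delta=1/(5n_0^2)$.
\begin{itemize}
\item[] \textsc{Yes}: If an exact cover exists, then all but at most $B$ jobs can be completed by time $1$.
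\item[] \textsc{No}: Otherwise, every schedule leaves more than $NB$ jobs incomplete at time $1+\delta$.
\end{itemize}
Every job has processing time at most $1$ on some machine. The finite processing times are at most $2$, and have a common denominator of size $N^{O(1)}$.
\end{theorem}

\subsection{The Construction}

The source of the gap is the following lemma, proved in Appendix~\ref{app:path}.

\begin{lemma}\label{lem:path}
From an instance of Exact Cover one can compute, in polynomial time, integers $N\ge2$ and $B\ge1$ and an acyclic digraph $G$ of out-degree at most $2$, with distinct nodes $s,t$ and a label on each arc. Both $B$ and the size of $G$ are $N^{O(1)}$. If an exact cover exists, some $s$--$t$ path uses at most $B$ distinct labels. Otherwise, every $s$--$t$ path uses more than $NB$ distinct labels.
\end{lemma}

The plan is to overload a machine at $s$ and leave spare room on a machine at $t$. Load will be able to move along an arc only if a job representing its label is discarded.

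Put $K=3NB$, and replace each arc of $G$ by $K$ parallel copies with the same label. Let $E$ be the resulting set of arcs, let $\deg(v)\le2K$ be the new out-degree of $v$, and put $\eta=1/|E|$. There is a machine $v$ for each node, a machine $Z_\lambda$ for each label, and two machines $X_e,Y_e$ for each $e\in E$. An arc $e=(u,v)$ with label $\lambda$ has three jobs, with these processing times:
\begin{center}
\begin{tabular}{l|ccccc}
 & $u$ & $X_e$ & $Y_e$ & $v$ & $Z_\lambda$\\\hline
entry job & $1/(3K)$ & $1$ & & &\\
gate job & & $1$ & $1/(1-\eta)$ & & $1/2$\\
exit job & & & $1$ & $1/(3K)$ &
\end{tabular}
\end{center}
Each label $\lambda$ has a \emph{label job}, which takes time $1$ on $Z_\lambda$. Each node $v$ has $3K-\deg(v)$ \emph{filler jobs}, each taking time $1/(3K)$ on machine $v$, except that $s$ has $K$ more and $t$ has $K$ fewer. All unspecified processing times are infinite. The claims about sizes in Theorem~\ref{thm:core} are immediate.

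\subsection{Analysis}

\begin{lemma}
In the \textsc{Yes} case, all but at most $B$ jobs can be completed by time $1$.
\end{lemma}
\begin{proof}
Take an $s$--$t$ path with at most $B$ labels, and discard their label jobs. Call the $K$ copies of each of its arcs \emph{active}. For an inactive arc $e=(u,v)$, run the entry, gate and exit jobs on $u$, $X_e$ and $Y_e$, respectively. For an active arc, run the entry job on $X_e$ and the exit job on $v$. Every node machine now has exactly $3K$ jobs, counting its fillers.

Give the active arcs disjoint subintervals of $[0,1]$ of length $\eta$. The gate job of an active arc $e$ with label $\lambda$ runs on $Z_\lambda$ during its subinterval, and on $Y_e$ otherwise. This suffices to complete it, since $2\eta+(1-\eta)^2\ge1$.
\end{proof}

\begin{lemma}
In the \textsc{No} case, more than $NB$ jobs are incomplete at time $1+\delta$.
\end{lemma}
\begin{proof}
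Suppose not, and consider the schedule up to time $1+\delta$. Let $L$ be the set of labels whose jobs are incomplete, and let $D$ be the number of other incomplete jobs. Then $|L|+D\le NB=K/3$. Let $S$ be the set of nodes reachable from $s$ along arcs with labels in $L$. By Lemma~\ref{lem:path}, $t\notin S$. Let $E_1\subseteq E$ be the arcs with tail in $S$, and let $E_2\subseteq E_1$ be those with both ends in $S$. Put $Q=3K|S|+|E_1|+|E_2|$.

Let $\mathcal M$ consist of the machines $v\in S$, the machines $X_e$ for $e\in E_1$, the machines $Y_e$ for $e\in E_2$, and the machines $Z_\lambda$ for $\lambda\in L$. Count a whole job as one unit of work. Then $\mathcal M$ performs at most $(1+\delta)(Q+2|L|)$ work.

Let $\mathcal J$ consist of the fillers of $S$, the entry and gate jobs of $E_1$, and the exit jobs of $E_2$. Since $s\in S$ and $t\notin S$, we have $|\mathcal J|=Q+K$. We claim that every completed job of $\mathcal J$ has at least $1-3\delta/\eta$ of its work done on $\mathcal M$.

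Only gate jobs of $\mathcal J$ can run outside $\mathcal M$. Suppose that the gate job of $e\in E_1$, with label $\lambda$, spends times $x,y,z$ on $X_e,Y_e,Z_\lambda$. If $\lambda\notin L$, then the label job uses $Z_\lambda$ for one unit of time, so $z\le\delta$. For $e\in E_2$, it follows that at most $2\delta$ work is done outside $\mathcal M$. For $e\notin E_2$, the definition of $S$ gives $\lambda\notin L$. The job never runs on two machines at once, so $y\le1+\delta-x$. Hence
\[
1\le x+(1-\eta)y+2z\le x+(1-\eta)(1+\delta-x)+2\delta\le \eta x+1-\eta+3\delta .
\]
Thus $x\ge1-3\delta/\eta$, which proves the claim.

We conclude that $(Q+K-D)(1-3\delta/\eta)\le(1+\delta)(Q+2|L|)$. Since $Q+2|L|\le Q+K\le n_0$ and $1/\eta\le n_0$, this gives
\[
K/3\le K-D-2|L|\le4\delta n_0^2<1,
\]
a contradiction.
\end{proof}

The two lemmas prove Theorem~\ref{thm:core}. Since $N=n_0^{\Omega(1)}$, Theorem~\ref{thm:makespan} follows.

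\section{Minimizing Weighted Flow Time on Unrelated Machines}\label{sec:flow}

\subsection{The Lower Bounds}

Start from the instance of Theorem~\ref{thm:core}. Call its jobs \emph{core jobs}, and give them weight $1$. Put $\rho=\delta/n_0=1/(5n_0^3)$. We will choose parameters $\Lambda,\sigma,\omega$, with $\Lambda$ and $1/\sigma$ integral. For each machine, add a \emph{stream} of jobs that can run only on that machine. They have processing time $\sigma$ and weight $\omega$, and are released at times $1,1+\sigma,\dots,1+2\Lambda-\sigma$.

\begin{lemma}\label{lem:stream}
In the \textsc{No} case, every schedule satisfies at least one of the following, where discarded jobs count as incomplete.
\begin{enumerate}
\item[(i)] More than $NB$ core jobs are incomplete at time $1+\Lambda$.
\item[(ii)] Some stream has at least $\rho/\sigma$ released, incomplete jobs at every time in $[1+\Lambda,1+2\Lambda]$.
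\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that every machine spends at most $\rho$ time on core jobs during $[1,1+\Lambda]$. These pieces have total length at most $\delta$, so they could be run one after another in $[1,1+\delta]$. Theorem~\ref{thm:core} then gives (i).

Otherwise, take a machine that spends more. By any time $\tau\in[1+\Lambda,1+2\Lambda]$, its stream has released at least $\tau-1$ processing time, and has received at most $\tau-1-\rho$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\Lambda=n_0$, $\omega=1/n_0$ and $\sigma=\rho/n_0^2$. In the \textsc{Yes} case, complete all but at most $B$ core jobs by time $1$, and run every stream job as soon as it is released. Afterwards, complete the remaining core jobs by time $1+2\Lambda+B\le4\Lambda$. The cost is at most
\[
n_0+2\Lambda n_0\omega+4\Lambda B\le7\Lambda B .
\]
In the \textsc{No} case, outcome (i) costs at least $NB\Lambda$. Outcome (ii) costs at least $\omega(\rho/\sigma)\Lambda=n_0\Lambda\ge NB\Lambda$. The gap is therefore $N/7$, and there are $n\le n_0+10n_0^7=N^{O(1)}$ jobs. Scaling makes all finite data polynomially bounded integers.

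For the $\ell_q$ norm, set $\Lambda=n_0$, $\omega=1$ and $\sigma=n_0^{-a}$, where $a=a(q)$ is a large integer. The same \textsc{Yes} schedule has
\[
\sum_jF_j^q\le n_0+2\Lambda n_0\sigma^{q-1}+B(4\Lambda)^q\le3B(4\Lambda)^q .
\]
Outcome (i) gives $\sum_jF_j^q\ge NB\Lambda^q$. In outcome (ii), at least $\rho/(2\sigma)-1$ stream jobs are incomplete at time $1+\Lambda$ and were released at least $\rho/2$ earlier. They contribute $(\rho/(2\sigma)-1)(\rho/2)^q$, which exceeds $NB\Lambda^q$ for large $a$. The norms thus differ by a factor of at least $(N/3)^{1/q}/4$, and $n=N^{O(a)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outliers}(a)]
Give every job profit $1$, and allow $B$ outliers. Set $\Lambda=n_0^a$ for a large integer $a$, and set $\omega=1/\Lambda$ and $\sigma=\rho/(2\Lambda)$. In the \textsc{Yes} case, discard the core jobs that miss time $1$. The cost is at most $n_0+2\Lambda n_0\omega=3n_0$.

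In the \textsc{No} case, outcome (i) leaves a scheduled core job with flow time at least $\Lambda$. Outcome (ii) leaves at least $2\Lambda-B\ge\Lambda$ scheduled stream jobs waiting at every time in an interval of length $\Lambda$. Either way the cost is at least $\Lambda$. Since $\Lambda^2\le n\le21\Lambda^2n_0^4$, the gap $\Lambda/(3n_0)$ exceeds $n^{1/2-\e}$ when $a=a(\e)$ is large enough.
\end{proof}

\subsection{The LP Relaxation}

We turn to Theorem~\ref{thm:outliers}(b). The algorithm has two stages. Stage~I chooses the outliers and assigns every other job to a machine. It may overload a time interval, but only by the equivalent of $O(H^2)$ of the largest jobs involved. Stage~II removes the overloads by postponing jobs.

First guess the largest value of $w_j\min_ip_{ij}$ among the jobs of an optimal schedule, and discard all jobs with a larger value. There are at most $n$ guesses. After the right one, every remaining job satisfies $w_j\min_ip_{ij}\le\Opt$.

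For $0\le\ell\le H$, define the window $W_{j\ell}=[r_j,r_j+2^\ell]$. For finite $p_{ij}$, the variable $x_{ij\ell}$ is the fraction of job $j$ assigned to machine $i$ with window $W_{j\ell}$. The variable $z_j$ indicates that $j$ is an outlier.
\[
\begin{array}{lll}
\text{minimize} & \sum_{i,j,\ell}w_j(2^\ell+p_{ij})\,x_{ij\ell}\\[3pt]
\text{subject to} & (1)\quad z_j+\sum_{i,\ell}x_{ij\ell}=1 & \forall\,j\\[3pt]
& (2)\quad \sum_j\pi_j(1-z_j)\ge\Pi\\[3pt]
& (3)\quad \sum_{(j,\ell):\,W_{j\ell}\subseteq I}p_{ij}x_{ij\ell}\le|I|\qquad & \forall\,i,\ \text{intervals } I\\[3pt]
& (4)\quad x,z\ge0
\end{array}
\]
It suffices to impose (3) when the endpoints of $I$ are endpoints of windows, so the LP has polynomial size.

\begin{lemma}[Relaxation]
The value of the LP is at most $3\,\Opt$.
\end{lemma}
\begin{proof}
We may assume that the optimal schedule runs some job whenever a scheduled job is waiting. Then $1\le F_j\le T$ for every scheduled job. Choose $\ell$ with $F_j\le2^\ell<2F_j$, and let $x_{ij\ell}$ be the fraction of $j$ processed on machine $i$. Put $z_j=1$ for the outliers. All constraints hold. The time for which $j$ runs is $\sum_ip_{ij}x_{ij\ell}\le F_j$, so $j$ contributes at most $3w_jF_j$.
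\end{proof}

\subsection{Flow-Time Rounding: Stage I}

A processing time is of \emph{class $k$} if it lies in $(2^{k-1},2^k]$, where $0\le k\le H$.

\begin{lemma}\label{lem:stage1}
In polynomial time we can select jobs of total profit at least $\Pi$, and give each selected job $j$ a machine and a window $W_j=W_{j\ell_j}$, with the following properties. Here $p_j$ is the processing time of $j$ on its machine, and $16H\le\beta=O(H^2)$.
\begin{enumerate}
\item[(i)] $\sum_jw_j(2^{\ell_j}+p_j)\le24\,\Opt$.
\item[(ii)] For every machine, class $k$ and interval $I$, the jobs on that machine with class at most $k$ and $W_j\subseteq I$ have total processing time at most $|I|+\beta2^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each triple $(i,k,\ell)$, list the variables $x_{ij\ell}$ with $p_{ij}$ of class $k$ in order of release date. Start from an optimal LP solution. While the number $\nu$ of fractional variables is at least $16$, perform the following round.

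Fix all integral variables. In each list, split the fractional variables into consecutive blocks of four, leaving at most three at the end. Require the following quantities to keep their current values:
\begin{itemize}
\item the left side of (1), for each job that has a fractional variable;
\item the sum of $p_{ij}x_{ij\ell}$ over each block;
\item the objective and the profit.
\end{itemize}
Move to a vertex of the polytope that these equations define inside $[0,1]^\nu$. A job with a fractional variable has at least two, so there are at most $\nu/2+\nu/4+2\le7\nu/8$ equations. At most that many variables remain fractional. Hence there are $O(H)$ rounds.

At the end, at most seven jobs have fractional variables. Select each of them, assign it to its fastest machine, and give it the least $\ell_j$ with $2^{\ell_j}\ge p_j$. The profit does not decrease, and each such job adds at most $3\,\Opt$ to the objective. This proves (i).

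For (ii), the variables of one list whose windows lie in $I$ are consecutive in that list. In any round, all but at most six of the fractional ones form complete blocks. So a round increases their total processing time by at most $6\cdot2^{k'}$, where $k'$ is the class of the list. Sum over the rounds, the $H+1$ values of $\ell$, and the classes $k'\le k$. The total increase over constraint (3) is $O(H^2)2^k$, and the last seven jobs add at most $7\cdot2^k$.
\end{proof}

\subsection{Flow-Time Rounding: Stage II}

The machines can now be scheduled separately. We use the classical criterion for Earliest Deadline First (EDF) on one machine~\cite{Horn}. EDF meets all deadlines if, for every interval $I$ from a release date to a deadline, the jobs that are both released and due in $I$ have total processing time at most $|I|$.

Put $\alpha=\lceil2\sqrt{\beta n}\rceil$. For each selected job, draw $u_j$ uniformly and independently from $(0,1]$. Let $D_j$ be the least power of two that is at least
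\[
\max\bigl\{2^{\ell_j},\ \min\{\alpha p_j/u_j,\ 2^H\}\bigr\}.
\]
Run EDF on each machine with the deadlines $r_j+D_j$.

\begin{lemma}\label{lem:stage2}
With probability at least $1/4$, this schedule costs $O(\sqrt n\,H^2)\,\Opt$.
\end{lemma}
\begin{proof}
Fix a machine and an interval $I$. Say that a job \emph{counts} if $[r_j,r_j+D_j]\subseteq I$. If $|I|\ge2^H$, the EDF criterion holds for $I$, because the total processing time is at most $T$. Suppose that $0<|I|<2^H$, and put $a_j=\alpha p_j/|I|$. A job that counts has $W_j\subseteq I$ and $u_j\ge a_j$. In particular it belongs to the set
\[
A=\{j\text{ on this machine}: W_j\subseteq I,\ a_j\le1\}.
\]
There is nothing to prove if $\sum_{j\in A}a_j\le\alpha$, so assume otherwise. Lemma~\ref{lem:stage1}(ii), applied to the class of the largest job in $A$, gives $\sum_{j\in A}a_j\le\alpha+2\beta$. The criterion therefore holds for $I$ whenever
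\[
X:=\sum_{j\in A:\ u_j<a_j}a_j\ \ge\ 2\beta .
\]
The variable $X$ is a sum of independent variables with values in $[0,1]$. By Cauchy--Schwarz,
\[
\mathrm E[X]=\sum_{j\in A}a_j^2\ge\alpha^2/n\ge4\beta .
\]
The Chernoff bound $\Pr[X<\mathrm E[X]/2]\le e^{-\mathrm E[X]/8}$ shows that the criterion fails for $I$ with probability at most $e^{-\beta/2}\le e^{-8H}$. Every deadline has the form $r_j+2^\ell$ with $\ell\le H$. So at most $n^2(H+1)$ intervals need to be considered over all machines, and all deadlines are met with probability at least $3/4$.

Integrating over $u_j$ gives $\mathrm E[\min\{\alpha p_j/u_j,2^H\}]\le\alpha p_j(1+H)$. Hence $\mathrm E[D_j]\le2^{\ell_j}+2\alpha(1+H)p_j$. By Lemma~\ref{lem:stage1}(i) and Markov's inequality, $\sum_jw_jD_j=O(\alpha H)\,\Opt$ with probability at least $1/2$. Finally, $\alpha H=O(\sqrt n\,H^2)$.
\end{proof}

Repeating the draw and keeping the best schedule makes the failure probability exponentially small. For unit weights, a deterministic rule does much better.

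\begin{lemma}\label{lem:unit}
Suppose that all weights are $1$. On each machine, give priority to the lowest class, and use release order within a class. The total flow time is $O(H^3)\,\Opt$.
\end{lemma}
\begin{proof}
Fix a machine and a time $\tau$. Let $V_k$ be the remaining processing time of its released jobs of class at most $k$. If $V_k>0$, let $I$ be the maximal interval ending at $\tau$ during which the machine works on these classes. Then $V_k$ is the processing time of these classes released in $I$, minus $|I|$. A job released in $I$ has $W_j\subseteq I$ or $\tau\in W_j$. So Lemma~\ref{lem:stage1}(ii) gives
\[
V_k\le\beta2^k+\sum_{j:\ p_j\le2^k,\ \tau\in W_j}p_j .
\]
At most one job of class $k$ is partly processed, so at most $1+V_k/2^{k-1}$ jobs of class $k$ are released and incomplete. Summing over $k$, the number of released, incomplete jobs is at most $(H+1)(1+2\beta)+4|\{j:\tau\in W_j\}|$. It is zero when the machine is idle. Integrating over time and summing over the machines bounds the flow time by $O(H^3)\sum_jp_j+4\sum_j2^{\ell_j}$. Now apply Lemma~\ref{lem:stage1}(i).
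\end{proof}

Lemmas~\ref{lem:stage1}, \ref{lem:stage2} and \ref{lem:unit} prove Theorem~\ref{thm:outliers}(b).

\appendix

\section{Proof of Lemma~\ref{lem:path}: Paths with Few Labels}\label{app:path}

Let the sets be $S_1,\dots,S_N\subseteq\{0,\dots,d-1\}$. By adding empty sets, assume that $N\ge\max\{d,2\}$. Choose a prime $p$ with $128N^9\le p\le256N^9$, and put $B=Np$. Over $\mathbb F_p$, define
\[
a_i(X)=\sum_{u\in S_i}X^u,\qquad f^*(X)=\sum_{u=0}^{d-1}X^u .
\]
Bits $b_1,\dots,b_N$ determine partial sums $f_i=\sum_{h\le i}b_ha_h$, all of degree less than $N$. Since $p>N$, the bits describe an exact cover if and only if $f_N=f^*$.

\medskip\noindent\textbf{The graph.}
The labels are the triples $(i,x,y)$ with $1\le i\le N$ and $x,y\in\mathbb F_p$. Such a label stands for the assertion $f_i(x)=y$.

For each ordered pair $(x,x')\in\mathbb F_p^2$, build a component with nodes $(i,y,y')$, where $0\le i\le N$ and $y,y'\in\mathbb F_p$. For each $i\ge1$ and each bit $b$, join $(i-1,y,y')$ to $(i,\bar y,\bar y')$ by a path of two arcs through a new node, where
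\[
\bar y=y+b\,a_i(x),\qquad \bar y'=y'+b\,a_i(x').
\]
The two arcs have the labels $(i,x,\bar y)$ and $(i,x',\bar y')$. The component starts at $(0,0,0)$ and ends at $(N,f^*(x),f^*(x'))$. Form $G$ by identifying the end of each component with the start of the next. Let $s$ be the first start and $t$ the last end. The graph is acyclic, has out-degree at most $2$, and has size $O(Np^4)$.

\medskip\noindent\textbf{Completeness.}
Follow the bits of an exact cover in every component. The resulting path uses only the $Np$ labels $(i,x,f_i(x))$.

\medskip\noindent\textbf{Soundness.}
Suppose that there is no exact cover, but that some $s$--$t$ path uses a set $L$ of at most $N^2p$ labels. Put $\gamma=1/(8N^3)$ and $M=16N^5$, so that $MN\le\gamma p$. For a polynomial $f$ of degree less than $N$, let
\[
A_i(f)=\{x:(i,x,f(x))\in L\}.
\]
Call $f$ \emph{$i$-heavy} if $|A_i(f)|\ge\gamma p$.

Fewer than $M$ polynomials are $i$-heavy. Indeed, two distinct polynomials agree at fewer than $N$ points, so $M$ heavy ones would give
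\[
|L|\ge M\gamma p-\binom M2N>\frac{M\gamma p}{2}=N^2p .
\]
Define $\mathcal H_0=\{0\}$. Let $\mathcal C_i=\{f+b\,a_i: f\in\mathcal H_{i-1},\ b\in\{0,1\}\}$, and let $\mathcal H_i$ be the $i$-heavy members of $\mathcal C_i$. Then $|\mathcal H_i|\le M$ and $|\mathcal C_i|\le2M$. These families depend only on $L$ and the instance.

In the component of $(x,x')$, the path chooses some bits, which may differ between components. Their partial sums satisfy $x,x'\in A_i(f_i)$ for all $i\ge1$. Moreover, $f_N$ agrees with $f^*$ at both $x$ and $x'$. We count the pairs $(x,x')$ in two cases.
\begin{itemize}
\item Some $f_i$ is not in $\mathcal H_i$. For the first such $i$, the polynomial $f_i$ lies in $\mathcal C_i$ and is not $i$-heavy. There are at most $2NM$ choices of $(i,f_i)$, and each accounts for fewer than $(\gamma p)^2$ pairs. This case covers at most $2NM\gamma^2p^2=p^2/2$ pairs.
\item Otherwise $f_N\in\mathcal H_N$. Since there is no exact cover, $f_N\ne f^*$, so the two agree at fewer than $N$ points. This case covers at most $MN^2<p^2/2$ pairs.
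\end{itemize}
Together the cases cover fewer than $p^2$ pairs, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:deadlines}(b): Two Unrelated Machines}\label{app:two}

We replace the machines of Section~\ref{sec:makespan} by time intervals on two machines. Take $G$ from Lemma~\ref{lem:path}, without parallel copies. Number its arcs $e=1,\dots,A$, where $A\ge3$, and put $\eta=1/(16A^2)$.

\medskip\noindent\textbf{Bins.}
A \emph{bin} is a time interval on one machine, together with a time \emph{unit}. For $e=1,\dots,A$ in turn, lay out:
\begin{itemize}
\item a bin $U_e$ of length $\eta^{3e}$ on machine 2;
\item two simultaneous bins of length $\eta^{3e+1}$, namely $X_e$ on machine 1 and $Y_e$ on machine 2;
\item a bin $V_e$ of length $\eta^{3e+2}$ on machine 2.
\end{itemize}
Each of these bins is one unit long. After them, lay out one bin on machine 1 for each node and each label. The $h$-th of these has unit $\eta^{-h}$. A node bin is $3$ units long, and a label bin is $A$ units long. All machine time outside the bins is filled by tight jobs that can run only on that machine.

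\medskip\noindent\textbf{Jobs.}
A \emph{link} between a bin on machine 1 and a bin on machine 2 is a job whose window is the smallest interval containing both. Its processing time on each machine is the unit of its bin on that machine. An arc $e=(u,v)$ with label $\lambda$ has four links,
\[
(u,U_e),\qquad(U_e,X_e),\qquad(Y_e,v),\qquad(V_e,\lambda).
\]
It also has a gate job, whose window spans $Y_e$ and $V_e$. The gate job takes time $|X_e|$ on machine 1, and time $|Y_e|+|V_e|$ on machine 2.

Each label bin is filled by a tight label job that can run only on machine 1. Each node $v$ has $3-\deg(v)$ fillers of one unit, confined to its bin, except that $s$ has one more and $t$ has one fewer. Label jobs have profit $1$, and all others have profit $NB+1$. There are $N^{O(1)}$ jobs, and all numbers have polynomially many bits.

A link can do very little work outside its two bins. The other bins of machine 2 in its window come later than its own, and have total length at most $2\eta$ times its processing time there. The other bins of machine 1 in its window come earlier than its own, and have total length at most $2A\eta$ times its processing time there. So a link occupies at least $1-3A\eta$ units of its own two bins.

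\medskip\noindent\textbf{Completeness.}
Take a path with at most $B$ labels, and discard their label jobs. For arcs off the path, run each link in its first listed bin and the gate job in $X_e$. For arcs on the path, run each link in its second listed bin and the gate job in $Y_e$ and $V_e$. No bin is overfull.

\medskip\noindent\textbf{Soundness.}
Suppose that there is no exact cover, and that a feasible schedule discards profit at most $NB$. Then only label jobs are discarded. Let $L$ be their labels, and define $S,E_1,E_2$ as in Section~\ref{sec:makespan}. Again $t\notin S$.

Mark the node bins of $S$, the bins $U_e,X_e$ for $e\in E_1$, and the bins $Y_e$ for $e\in E_2$. They have $Q=3|S|+2|E_1|+|E_2|$ units in total. Consider the fillers of $S$, the first two links and the gate job of each arc in $E_1$, and the third link of each arc in $E_2$. These are $Q+1$ jobs. Each filler occupies one marked unit, and each link occupies at least $1-3A\eta$ marked units.

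Suppose that the gate job of $e\in E_1$ uses $x,y,z$ units of $X_e,Y_e,V_e$. Then
\[
x+\frac{y+\eta z}{1+\eta}\ge1,\qquad x+y\le1,\qquad z\le1,
\]
where the second inequality holds because $X_e$ and $Y_e$ are simultaneous. These imply $x+y\ge1-\eta$ and $x+z\ge1$. If $e\in E_2$, the gate job thus occupies at least $1-\eta$ marked units. Otherwise its label $\lambda$ is not in $L$, so the bin of $\lambda$ is full. The link $(V_e,\lambda)$ then forces $z\le3A\eta$, and hence $x\ge1-3A\eta$.

At most $4A$ of the $Q+1$ jobs are links or gate jobs. Together the $Q+1$ jobs occupy at least $Q+1-12A^2\eta>Q$ marked units, a contradiction. The optimum is therefore at most $B$ if an exact cover exists, and more than $NB$ otherwise.\qed

\end{document}
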